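# Discrete approximations for sums of m-dependent random variables: the sharp threshold and the stationary case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Čekanavičius and Vellaisamy approximated sums of 1-dependent integer random variables in total variation under several smallness assumptions. We replace these by one condition: the Chen–Stein quantity $b_1+b_2$ is at most $1-\delta$ times the mean. Under it we obtain expansions of every order, with constants independent of the range of dependence. Every coefficient in the condition is optimal. For stationary $m$-dependent sequences we remove smallness altogether and give a necessary and sufficient condition for the approximation and for the local limit theorem. No block-factor or Markov structure is assumed.

## 1. Introduction

### 1.1 Notation

Let $X_1,\dots,X_n$ take values in $\mathbb Z_+$ and be $m$-dependent, $m\ge1$. That is, $(X_j)_{j\le k}$ is independent of $(X_j)_{j>k+m}$ for every $k$. Subfamilies indexed by sets at distance greater than $m$ are then independent. Put $p_k=EX_k$ and $\nu_k=EX_k(X_k-1)$.

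Let $S=\sum X_k$ have law $F$, characteristic function $\phi$, mean $\mu>0$ and variance $\sigma^2$. Write $\Lambda=\max(1,\mu)$ and $z=e^{\mathrm it}-1$. The coefficients $\Gamma_j$ are defined by $\log\phi(t)=\sum_{j\le s}\Gamma_jz^j+o(|t|^s)$, so that $\Gamma_1=\mu$ and $2\Gamma_2=\sigma^2-\mu$.

Products of measures are convolutions, $\|M\|=\sum_k|M\{k\}|$, and $U$ is the signed measure with Fourier transform $z$. Set
$$G=\exp(\Gamma_1U+\Gamma_2U^2),\qquad G_s=G\sum\prod_{j=3}^s\frac{(\Gamma_jU^j)^{k_j}}{k_j!},$$
where the sum is over $k_j\ge0$ with $\sum(j-2)k_j\le s-2$. Thus $G_2=G$ and $G_3=G(1+\Gamma_3U^3)$.

### 1.2 Previous results

Čekanavičius and Vellaisamy [5, Theorem 3.2] take $m=1$ and assume
$$p_k\le\tfrac1{100},\quad \nu_k\le p_k,\quad EX_k^4<\infty,\quad \lambda_0:=\mu-1.52\sum\nu_k-12\sum EX_{k-1}X_k>0. \tag{1}$$
With $\Lambda_0=\max(1,\lambda_0)$, they prove
$$\|F-G\|\le C\Big(1+\frac\mu{\Lambda_0}\Big)\frac{R_1}{\Lambda_0^{3/2}},\qquad 
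\|F-G_3\|\le C\Big(1+\frac\mu{\Lambda_0}\Big)\Big(\frac{R_1^2}{\Lambda_0^3}+\frac{R_2}{\Lambda_0^2}\Big). \tag{2}$$
Here $R_1$ and $R_2$ are sums of products of neighbouring factorial moments, of degree 3 and 4. They obtain binomial and negative binomial versions under further smallness assumptions. To my knowledge, these remain the best bounds of this type that assume only $m$-dependence and moment conditions.

For independent summands, expansions of all orders are due to Barbour and Čekanavičius [2].

For locally dependent summands, Stein's method gives two- and three-parameter approximations. See Barbour and Xia [4], Röllin [12], Su, Ulyanov and Wang [13], and also [11, 14]. This approach needs a separate estimate of a conditional smoothness term such as $\|\mathcal L(S\mid X_j,\ j\in A)\,U^2\|$. In applications that estimate comes from extra structure, typically underlying independent variables.

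Local limit theorems under aperiodicity conditions are known for Markov chains with ellipticity or spectral assumptions; see [7] and the recent paper [8].

General $m$-dependent sequences present a real obstruction. Take $n$ fair bits conditioned to have an even sum. They are 1-dependent, and any $n-1$ of them are independent, yet $|\phi(\pi)|=1$.

### 1.3 New results

Define the Chen–Stein quantities
$$b_1=\sum_{|j-k|\le m}p_jp_k,\qquad b_2=\sum_k\nu_k+\sum_{0<|j-k|\le m}EX_jX_k,$$
with sums over ordered pairs. Then $\sigma^2=\mu+b_2-b_1$. Our hypothesis is
$$b_1+b_2\le(1-\delta)\mu\qquad\text{for some }\delta\in(0,1). \tag{H}$$
For indicators, $(b_1+b_2)/\mu$ is the classical bound on the total variation distance to the Poisson law [1, 3]. So (H) asks only that this bound be nontrivial.

To define the remainder, cut $\{1,\dots,n\}$ into consecutive blocks, each of length at least $m$ except possibly the last. The block sums $Y_1,\dots,Y_K$ are 1-dependent. For $\alpha\in\mathbb Z_+^K$ put $M(\alpha)=E\prod_k\binom{Y_k}{\alpha_k}$. Call $\alpha$ *connected* if its support is an interval, and call $\sum\alpha_k$ its degree. Let
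$$\mathcal R_d=\sum M(\alpha^1)\cdots M(\alpha^r),$$
summed over $r\ge1$ and nonzero $\alpha^1,\dots,\alpha^r$ whose sum is connected and has degree $d$. For bounded block lengths and bounded $d$-th moments, $\mathcal R_d=O(n)$.

**Theorem 1.** Let $s\ge2$. Assume (H) and $EX_k^{s+1}<\infty$ for all $k$. Then
$$\|F-G_s\|\le C(s,\delta)\bigg\{\frac{\mathcal R_{s+1}}{\Lambda^{(s+1)/2}}+\sum_{j=3}^s\Big(\frac{|\Gamma_j|}{\Lambda^{j/2}}\Big)^{\frac{s-1}{j-2}}\bigg\}. \tag{3}$$
Moreover,
$$\|F-B\|\le C(\delta)\,(\mathcal R_3+\Gamma_2^2/\mu)\,\Lambda^{-3/2} \tag{4}$$
in each of the following cases:

- $\sigma^2>\mu$, and $B$ is the negative binomial law with mean $\mu$ and variance $\sigma^2$.
- $\sigma^2<\mu$, $\mu\ge1$, and $B=\mathrm{Bi}(N,\mu/N)$. Here $N$ is $\mu^2/(2|\Gamma_2|)$ rounded up. Rounding down is also allowed if it leaves $\mu/N\le1-\delta$.

The constants depend on neither $n$ nor $m$.

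Condition (1) gives $b_2\le\mu/1.52$ and $b_1\le0.03\mu$, hence (H) with $\delta=0.3$. In §4.3 we check that $\mathcal R_3+|\Gamma_3|\le CR_1$ and $\mathcal R_4\le CR_2$. The cases $s=2,3$ therefore give (2) with $\Lambda$ in place of $\Lambda_0$ and without the factor $1+\mu/\Lambda_0$. No individual summand has to be small, and the first bound needs only third moments.

For $m=1$, (H) reads
$$\sum\nu_k+2\sum EX_{k-1}X_k+\sum p_k^2+2\sum p_{k-1}p_k\le(1-\delta)\mu. \tag{5}$$

**Theorem 2.** The case $s=2$ of (3) becomes false if $\delta=0$ is allowed, or if any one of the coefficients $1,2,1,2$ in (5) is decreased.

Now let $(X_k)_{k\in\mathbb Z}$ be strictly stationary. Write $S_n,F_n,\phi_n$ for the objects above, and put $v=\lim\sigma^2/n$. Adding an integer to every $X_k$ merely translates $S_n$, so we normalise to $v<2EX_1$. This keeps $\widehat G$ bounded.

Call $t\in(0,\pi]$ *resonant* if $|\phi_n(t)|$ has the same value for all $n\ge m$. Call it *strongly resonant* if, in addition, this value is positive.

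**Theorem 3.** Let $(X_k)$ be stationary, $m$-dependent and $\mathbb Z_+$-valued, with $EX_1^3<\infty$, normalised as above. The following are equivalent.

1. No $t$ is strongly resonant.
2. $\|F_n-G\|\to0$.
3. $\|F_n-G\|=O(n^{-1/2})$.
4. $v>0$ and $\sup_k\big|\sigma P(S_n=k)-(2\pi)^{-1/2}e^{-(k-\mu)^2/(2\sigma^2)}\big|\to0$.

If they hold, the supremum in statement 4 is $O(n^{-1/2})$. If they hold and $EX_1^4<\infty$, then $\|F_n-G_3\|=O(n^{-1})$. If no $t$ is resonant and $EX_1^{s+1}<\infty$, then $\|F_n-G_s\|=O(n^{-(s-1)/2})$.

For i.i.d. summands, statement 1 is Gnedenko's condition that the maximal span equals one.

The two new tools are Proposition 4 and Proposition 7. Section 3 uses known techniques.

## 2. A bound for the characteristic function

For an interval $I$ of indices, let $S_I$, $\mu(I)$, $b_1(I)$ and $b_2(I)$ refer to the subsequence $(X_k)_{k\in I}$. Put
$$\lambda(I)=\mu(I)-b_1(I)-b_2(I).$$
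We use two elementary facts:

- $\lambda(I\cup J)\le\lambda(I)+\lambda(J)$ for disjoint adjacent intervals.
- If $|I|\le m$, then $\lambda(I)\le\mu(I)-\mu(I)^2\le1/4$.

Let $\mathcal F_k=\sigma(X_j:j\le k)$.

**Proposition 4.** Let $J=(r,n]$ satisfy $\lambda(J)>0$. For every real $t$, almost surely,
$$\big|E[e^{\mathrm itS_J}\mid\mathcal F_r]\big|\le2\exp\Big(-\frac{\lambda(J)^3|z|^2}{6400\,\mu(J)^2}\Big).$$

*Proof.* Assume $z\ne0$. Put $\xi_k=e^{\mathrm itX_k}$ and $h_k=E[\xi_{k+1}\cdots\xi_n\mid\mathcal F_k]$. Then $h_{k-1}=E[\xi_kh_k\mid\mathcal F_{k-1}]$, so $\|h_k\|_\infty$ is nondecreasing in $k$. Let $T=18/|z|^2$.

**Step 1: contraction over one interval.** We claim that if $I=(a,b]\subset J$, $a-m\ge r$ and $\lambda(I)\ge T$, then
$$\|h_{a-m}\|_\infty^2\le\Big(1-\frac{\lambda(I)^2}{16\mu(I)^2}\Big)\|h_b\|_\infty^2. \tag{6}$$

We may assume $\|h_{a-m}\|_\infty>0$. Divide all the $h_k$ by $\|h_b\|_\infty$, so that $|h_k|\le1$ for $k\le b$. Take $\varepsilon$ with $1-\|h_{a-m}\|_\infty^2<\varepsilon\le1$. Let $Q$ be $P$ conditioned on the event $\{|h_{a-m}|^2>1-\varepsilon\}$, which has positive probability and belongs to $\mathcal F_{a-m}$.

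Under $Q$, the sequence $(X_k)_{k>a}$ keeps its law. Conditional expectations given $\mathcal F_k$ are unchanged for $k\ge a-m$.

The variables $D_k=\xi_kh_k-h_{k-1}$ are martingale differences, and
$$\sum_{k\in I}E_Q|D_k|^2=E_Q|h_b|^2-E_Q|h_a|^2\le1.$$
Put $W_k=(1-\xi_k)h_k=h_k-h_{k-1}-D_k$. Telescoping gives
$$E_Q\Big|\sum_{k\in I}W_k\Big|^2\le(2+1)^2=9. \tag{7}$$

Now $W_k$ is the conditional expectation given $\mathcal F_k$ of a function of $X_k,\dots,X_n$. Hence $E[W_k\mid\mathcal F_{k-m-1}]$ is constant. So for $j,k\in I$ with $|j-k|>m$, the variables $W_j$ and $W_k$ are uncorrelated under $Q$.

Also $|W_k|\le|z|X_k$, and $|W_k|=|z||h_k|$ on $\{X_k=1\}$. Expanding the variance of the sum in (7), we obtain
$$\frac9{|z|^2}\ge\sum_{k\in I}E_Q\big[1_{\{X_k=1\}}|h_k|^2\big]-\sum_{\substack{j,k\in I\\0<|j-k|\le m}}EX_jX_k-b_1(I).$$
Let $V=\max_{k\in I}(1-|h_k|^2)$. Since $P(X_k=1)\ge p_k-\nu_k$ and $9/|z|^2\le\lambda(I)/2$, it follows that
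$$E_Q[S_IV]\ge\lambda(I)/2. \tag{8}$$

Under $Q$, the process $1-|h_k|^2$, $a-m\le k\le b$, is a $[0,1]$-valued supermartingale that starts below $\varepsilon$. Thus $Q(V\ge x)\le\varepsilon/x$, and $E_QV^2\le2\varepsilon$.

Next, $b_2(I)\le\mu(I)$ and $\mu(I)\ge T>2$. Therefore $E_QS_I^2\le\mu(I)^2+2\mu(I)\le2\mu(I)^2$. By Cauchy–Schwarz, (8) gives $2\mu(I)\sqrt\varepsilon\ge\lambda(I)/2$. Letting $\varepsilon$ decrease to $1-\|h_{a-m}\|_\infty^2$ proves (6).

**Step 2: many intervals.** Starting at the left end of $J$, skip $m$ sites and then take the shortest interval with $\lambda\ge T$. Repeat as long as possible. This produces intervals $I_1,\dots,I_L$, each with $\lambda(I_l)\le T+1/4$.

There are at most $L+1$ skipped pieces, and the final leftover has $\lambda<T$. By subadditivity,
$$\lambda(J)\le(L+1)(T+\tfrac12)\le20(L+1)/|z|^2.$$
If $L=0$, the asserted bound exceeds 1, because $\lambda(J)\le\mu(J)$. Otherwise $L\ge\lambda(J)|z|^2/40$. By (6) and convexity,
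$$\|h_r\|_\infty\le\exp\Big(-\frac{T^2}{32}\sum_l\mu(I_l)^{-2}\Big)\le\exp\Big(-\frac{T^2L^3}{32\mu(J)^2}\Big).$$
Since $18^2/(32\cdot40^3)>1/6400$, the proof is complete. ∎

For a differentiable function $f$ of $t$, define pointwise
$$\langle f\rangle=|f(t)|+|tf'(t)|,\qquad [f]=\langle e^{-\mathrm i\mu t}f\rangle.$$
Then $\langle fg\rangle\le\langle f\rangle\langle g\rangle$, $[fg]\le[f]\langle g\rangle$, and $\langle e^f-1\rangle\le e^{\langle f\rangle}-1$.

**Lemma 5.** Under (H), $[\phi]+[\widehat G]\le Ce^{-c\mu t^2}$ on $[-\pi,\pi]$, where $C,c>0$ depend only on $\delta$.

*Proof.* Recall that $2|t|/\pi\le|z|\le|t|$ and $\operatorname{Re}z=-|z|^2/2$. Since $2|\Gamma_2|\le(1-\delta)\mu$, we have $|\widehat G|\le e^{-\delta\mu|z|^2/2}$. The logarithmic derivative of $e^{-\mathrm i\mu t}\widehat G$ has modulus at most $2\mu|t|$. This proves the claim for $\widehat G$.

Proposition 4 with $r=0$ bounds $|\phi|$. It remains to bound
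$$|(e^{-\mathrm i\mu t}\phi)'|=|E(S-\mu)e^{\mathrm itS}|.$$
Note that $\operatorname{Var}S_I\le2\mu$ for every interval $I$. Put $\lambda=\mu-b_1-b_2$. If $\lambda<1$, then $\mu<1/\delta$ and the claim is immediate.

Otherwise choose the least $r$ with $\lambda((0,r])\ge\lambda/3$. Then $\lambda((r,n])\ge2\lambda/3-1/4\ge\lambda/3$. Split $S-\mu$ into its centred sums over these two intervals. For the first sum, condition on $\mathcal F_r$ and apply Proposition 4. For the second, do the same with the reversed sequence. We get
$$|E(S-\mu)e^{\mathrm itS}|\le4\sqrt{2\mu}\,e^{-c\mu t^2}.$$
Multiplying by $|t|$ and decreasing $c$ finishes the proof. ∎

## 3. The factorial cumulant expansion

This section does not use (H). The proof combines Heinrich's factorisation [9] with Dobrushin's approach to cluster expansions through Cauchy estimates [6].

**Lemma 6.** There is an absolute constant $c_1>0$ with the following property. If $s\ge1$ and all $EY_k^{s+1}$ are finite, then for $|t|\max_kEY_k\le c_1$,
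$$\phi(t)=\exp\Big(\sum_{j=1}^s\Gamma_jz^j+\Delta(t)\Big),\qquad\langle\Delta\rangle\le C_s\mathcal R_{s+1}|t|^{s+1}.$$
In particular, letting $t\to0$ gives $|\Gamma_{s+1}|\le C_s\mathcal R_{s+1}$.

*Proof.* Let $\kappa=1/100$, $c_1=\kappa^2/2$ and $Z_k=e^{\mathrm itY_k}-1$. Then $E|Z_k|^2\le2|t|EY_k\le\kappa^2$. Applying Cauchy–Schwarz to the even and the odd indices gives, for any index set $D$,
$$E\prod_{k\in D}|Z_k|\le\prod_{k\in D}\|Z_k\|_2\le\kappa^{|D|}. \tag{9}$$

**Step 1: the series.** For an interval $I$ put $w_I=E\prod_{k\in I}Z_k$. Expanding $\prod(1+Z_k)$ gives $\phi=\Phi_K(w)$. Here $\Phi_k(w)$ is the sum of $\prod w_I$ over all families of disjoint, nonadjacent intervals in $[1,k]$.

Regard the $w_I$ temporarily as free variables in the polydisc $|w_I|\le6^{-|I|}$. With $\Phi_{-1}=\Phi_0=1$, the ratios $r_k=\Phi_k/\Phi_{k-1}$ satisfy
$$r_k=1+\sum_{l=1}^k\frac{w_{(k-l,k]}}{r_{k-l}\cdots r_{k-1}}.$$
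By induction, $|r_k-1|\le\sum_{l\ge1}3^{-l}=1/2$. So $\log\Phi_K=\sum\log r_k$ is holomorphic in the polydisc. Write its Taylor series as $\sum_{\mathcal C}a_{\mathcal C}w^{\mathcal C}$, indexed by nonempty multisets $\mathcal C$ of intervals. Let $N$ denote the total length of the intervals in $\mathcal C$.

To estimate $a_{\mathcal C}$, set all variables not occurring in $\mathcal C$ to zero. If $\bigcup\mathcal C$ is not an interval, then $\Phi_K$ factorises and $a_{\mathcal C}=0$. Otherwise call $\mathcal C$ a *cluster*. At most $N$ of the $r_k$ differ from 1, so Cauchy's estimate gives
$$|a_{\mathcal C}|\le N6^N.$$

At most $16^N$ clusters of total length $N$ cover a given site. Indeed, order the intervals by left endpoint. There are at most $2^N$ sequences of lengths. For each, there are at most $8^N$ nondecreasing sequences of left endpoints among the $2N-1$ possible sites.

Let $\mathcal R(\mathcal C)$ be the part of the sum $\mathcal R_{s+1}$ whose multi-indices are supported in $\bigcup\mathcal C$. The count gives
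$$\sum_{\mathcal C\text{ of total length }N}\mathcal R(\mathcal C)\le16^N\mathcal R_{s+1}. \tag{10}$$

Take an independent copy of $(Y_k)$ for each interval of $\mathcal C$. Then
$$w^{\mathcal C}=E\prod_{l=1}^N\big((1+z)^{V_l}-1\big), \tag{11}$$
where $V_1,\dots,V_N$ list the corresponding variables. Each factor has a site and belongs to one copy.

**Step 2: clusters with $N\le s$.** The product in (11) equals $z^Nq(1+z)$, where $q$ is a random polynomial with nonnegative coefficients. Let $d=s+1-N$. Then $|q^{(d)}|\le q^{(d)}(1)$ on the closed unit disc.

Subtract from the product its Taylor polynomial of degree $s$ in $z$. By Taylor's formula for $q$ and $q'$, the derivative of the difference has modulus at most $(s+1)|z|^sq^{(d)}(1)/d!$. The number $q^{(d)}(1)/d!$ is the coefficient of $z^{s+1}$ in the product. Its expectation is
$$\sum_{\substack{j_1,\dots,j_N\ge1\\ j_1+\dots+j_N=s+1}}E\prod_l\binom{V_l}{j_l}\le\mathcal R(\mathcal C).$$

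**Step 3: clusters with $N\ge s+1$.** Differentiate one factor in (11). Since $\bigcup\mathcal C$ is an interval, we can extend this factor, one factor at a time, to a set $D$ of $s+1$ factors whose sites form an interval. Their product is bounded by $|t|^s\prod_{l\in D}V_l$, and $E\prod_{l\in D}V_l\le\mathcal R(\mathcal C)$.

At most $2(s+1)$ other factors are adjacent to a member of $D$ in the same copy. Bound each of these by 2. The remaining factors are independent of those in $D$, and (9) applies to them. Thus
$$|(w^{\mathcal C})'|\le N4^{s+1}\kappa^{N-3(s+1)}|t|^s\mathcal R(\mathcal C).$$

Finally, sum over clusters using (10) and $\sum N^2(96\kappa)^N<\infty$. We find that $\log\phi$ is a polynomial in $z$ of degree at most $s$, plus a function $\Delta$ with $\Delta(0)=0$ and $|\Delta'|\le C_s\mathcal R_{s+1}|t|^s$. The polynomial is $\sum_{j\le s}\Gamma_jz^j$ by the definition of the $\Gamma_j$. ∎

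## 4. Proofs of Theorems 1 and 2

Let $M$ be a signed measure on $\mathbb Z$ with $\sum(1+|k|)|M\{k\}|<\infty$. Cauchy–Schwarz with weights $1+(k-\mu)^2/\Lambda$, followed by Parseval's identity, gives the standard inequality (compare [5, Lemma 5.5])
$$\|M\|^2\le C\Lambda^{1/2}\int_{-\pi}^\pi\Big(|\widehat M|^2+\Lambda^{-1}\big|(e^{-\mathrm i\mu t}\widehat M)'\big|^2\Big)dt. \tag{12}$$
Consequently, for finitely many exponents $r_l\ge1$,
$$[\widehat M]\le\sum_la_l|t|^{r_l}e^{-c\mu t^2}\quad\Longrightarrow\quad\|M\|\le C\sum_la_l\Lambda^{-r_l/2}. \tag{13}$$

### 4.1 Proof of Theorem 1

Write $\widehat G_s=\widehat GP_s$, and define $\tau=\tau(t)\ge0$ by
$$\tau^{s-1}=\mathcal R_{s+1}|t|^{s+1}+\sum_{j=3}^s\big(|\Gamma_j||t|^j\big)^{(s-1)/(j-2)}.$$
Then $\langle\Gamma_jz^j\rangle\le C\tau^{j-2}$ for $3\le j\le s$. We claim that
$$[\phi-\widehat G_s]\le C\tau^{s-1}e^{-c\mu t^2}. \tag{14}$$

Since $\mathcal R_{s+1}\ge\max_k(EY_k)^{s+1}$, Lemma 6 applies whenever $\tau<c_0$, for a suitable $c_0=c_0(s)\le1$. At such $t$,
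$$\phi-\widehat G_s=\widehat G\Big(\exp\Big(\sum_{j=3}^s\Gamma_jz^j+\Delta\Big)-P_s\Big).$$
Expand the exponential. Every term not cancelled by $P_s$ either contains $\Delta$ or has $\sum(j-2)k_j\ge s-1$. So the bracket satisfies $\langle\cdot\rangle\le C\tau^{s-1}$, and Lemma 5 gives (14).

If $\tau\ge c_0$, then $1+\langle P_s\rangle\le C\tau^{s-1}$. Now (14) follows from Lemma 5 and the triangle inequality. Applying (13) proves (3).

For (4) it suffices to compare $B$ with $G$. Put $\beta=2|\Gamma_2|/\mu\le1-\delta$.

*Negative binomial case.* Here $\widehat B=(1-\beta z)^{-\mu/\beta}$ and $|1-\beta z|^2=1+\beta(1+\beta)|z|^2$. Hence $|\widehat B|\le e^{-\mu|z|^2/10}$. The logarithmic derivative of $e^{-\mathrm i\mu t}\widehat B$ has modulus at most $2\mu|t|$. Also
$$\frac d{dz}\log(\widehat B/\widehat G)=\frac{\mu\beta^2z^2}{1-\beta z}.$$

*Binomial case.* Put $p=\mu/N$. Then $p\le\min(2\beta,1-\delta)$ and $|p-\beta|\le2\beta^2/\mu$. We have
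$$|1+pz|^2=1-p(1-p)|z|^2,\qquad|(e^{-\mathrm i\mu t}\widehat B)'|\le\mu|z||1+pz|^{N-1}.$$
For $\beta|t|\le1/4$ we have $|1+pz|\ge1/2$, and
$$\frac d{dz}\log(\widehat B/\widehat G)=\mu(\beta-p)z+\frac{\mu p^2z^2}{1+pz}.$$

In both cases $[\widehat B]\le Ce^{-c\mu t^2}$. Let $\eta=\mu\beta^2|t|^3$ in the first case and $\eta=\mu\beta^2|t|^3+\beta^2t^2$ in the second. Where $\eta<1/16$, we have $\langle\log(\widehat B/\widehat G)\rangle\le C\eta$. Elsewhere we use the triangle inequality. Thus $[\widehat B-\widehat G]\le C\eta e^{-c\mu t^2}$, and (13) yields
$$\|B-G\|\le C\Gamma_2^2\mu^{-1}\Lambda^{-3/2}.\qquad∎$$

### 4.2 Proof of Theorem 2

Let $\zeta$ be Bernoulli$(q)$. Concatenate independent copies of one of the strings below. The resulting sequence is 1-dependent. The table lists the four sums in (5), without their coefficients, divided by $\mu$.

| String | $\sum\nu_k$ | $\sum EX_{k-1}X_k$ | $\sum p_k^2$ | $\sum p_{k-1}p_k$ |
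|---|---|---|---|---|
| $(2\zeta,0)$ | $1$ | $0$ | $2q$ | $0$ |
| $(\zeta,\zeta,0)$ | $0$ | $1/2$ | $q$ | $q/2$ |
| $(1,0)$ | $0$ | $0$ | $1$ | $0$ |
| $(\zeta,1-\zeta,0)$, $q=\frac12$ | $0$ | $0$ | $1/2$ | $1/4$ |

If the $j$-th coefficient is decreased, row $j$ satisfies the modified condition for some $\delta>0$. In rows 1 and 2 take $q$ small and fixed. Rows 3 and 4 satisfy (5) with $\delta=0$.

In every row $S$ has deterministic parity, so $|\phi(\pi)|=1$. But $\widehat G(\pi)=e^{2\sigma^2-4\mu}\to0$. Thus $\liminf\|F-G\|\ge1$, whereas $\mathcal R_3\Lambda^{-3/2}=O(n^{-1/2})$. ∎

### 4.3 Comparison with [5]

*The remainders.* Take $m=1$ and blocks of length one. Each $M(\alpha)$ factorises over the maximal intervals of its support. So, up to a constant, we may restrict $\mathcal R_d$ to connected $\alpha^j$.

For $d=3,4$, consider the terms with one factor, and those with two factors of degrees $d-1$ and 1. Up to constants, they all occur among the nonnegative terms of $R_{d-2}$ once the symbols $\widehat{\mathrm E}^+$ of [5] are written out.

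By the arithmetic–geometric mean inequality, the other terms are bounded by $C\sum p_k^3$ for $d=3$, and by $C\sum\big(p_k^4+\nu_k^2+(EX_{k-1}X_k)^2\big)$ for $d=4$. These sums are also part of $R_1$ and $R_2$. Hence $\mathcal R_3\le CR_1$ and $\mathcal R_4\le CR_2$. Lemma 6 then gives $|\Gamma_3|\le CR_1$.

*The $(k_1,k_2)$-events.* Count occurrences of the word $0^{k_1}1^{k_2}$, with $k_1,k_2\ge1$, at $n$ consecutive starting positions in Bernoulli$(p)$ trials. Put $\ell=k_1+k_2$ and $a=(1-p)^{k_1}p^{k_2}$. Then $m=\ell-1$. Occurrences cannot overlap, so $b_2=0$. Maximising $a$ over $p$ and then over $k_1$ gives
$$b_1/\mu\le(2\ell-1)a\le(2-1/\ell)(1-1/\ell)^{\ell-1}\le8/9.$$
So (H) always holds. With blocks of length $m$ we have $\mathcal R_3+\Gamma_2^2/\mu\le Cn\ell^2a^3$. For $na\ge1$, (4) therefore gives the binomial bound $C\ell^2a^{3/2}n^{-1/2}$ with an absolute constant. This is the first estimate of [5, Theorem 4.2], with $N$ rounded up and without the assumption $\ell a\le0.01$.

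## 5. A dichotomy for stationary sequences

Dichotomies between exponential decay and a coboundary are familiar for Markov chains [7]. Janson [10] studied additive coboundaries of $m$-dependent sequences. The following result needs no moment or ellipticity assumption.

Work on the canonical sequence space, with shift $\theta$. Put $\mathcal F_k=\sigma(X_j:j\le k)$ and $\mathcal G_k=\sigma(X_j:j>k)$, both completed.

**Proposition 7.** Let $(X_k)_{k\in\mathbb Z}$ be real-valued, stationary and $m$-dependent, and let $t_0\in\mathbb R$. At least one of the following holds.

**(a)** There are $C,c>0$ and a neighbourhood of $t_0$ on which $|\phi_n(t)|\le Ce^{-cn}$ for all $n$.

**(b)** $e^{\mathrm it_0X_k}=u_{k-1}\bar u_k$ for all $k$. Here $|u_k|=1$, each $u_k$ is both $\mathcal F_k$-measurable and $\mathcal G_k$-measurable, and $|Eu_k|$ does not depend on $k$.

In case (b), $|\phi_n(t_0)|=|Eu_0|^2$ for all $n\ge m$.

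*Proof.* The last assertion holds because $u_0$ and $u_n$ are independent for $n\ge m$. Write $\xi_{j,k}(t)=e^{\mathrm it(X_{j+1}+\dots+X_k)}$ and $\xi_{j,k}=\xi_{j,k}(t_0)$.

**Step 1: strict contraction gives (a).** Let $\rho_L(t)\le1$ be the least constant such that
$$\|E[\xi_{0,L}(t)g\mid\mathcal F_0]\|_\infty\le\rho_L(t)\,\|E[g\mid\mathcal F_L]\|_\infty$$
for all bounded $\mathcal G_L$-measurable $g$. By stationarity $\rho_{L+L'}\le\rho_L\rho_{L'}$. Also $|\phi_n|\le\rho_n$.

Suppose $h=E[g\mid\mathcal F_L]$ satisfies $|h|\le1$. Then
$$|E[\xi_{-m,L}(t)g\mid\mathcal F_{-m}]|\le E\Big[\,\big|E[\xi_{0,L}(t)h\mid\mathcal F_0]\big|\;\Big|\;\mathcal F_{-m}\Big].$$
Since $\mathcal G_0$ is independent of $\mathcal F_{-m}$, this gives
$$\rho_{L+m}(t)\le\rho_L(t_0)+E|\xi_{0,L}(t)-\xi_{0,L}|.$$
The last term tends to zero as $t\to t_0$. So (a) holds if $\rho_L(t_0)<1$ for some $L$. Assume from now on that $\rho_L(t_0)=1$ for every $L$.

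**Step 2: a factorisation.** For each $L$, choose a bounded $\mathcal G_L$-measurable $g_L$ such that the variables $h_k=E[\xi_{k,L}g_L\mid\mathcal F_k]$, $k\le L$, satisfy $|h_k|\le1$, and the event $\{|h_{-L-m}|^2>1-1/L\}$ has positive probability. Let $Q$ be $P$ conditioned on this event. Then $Q=P$ on $\mathcal G_{-L}$. By the martingale property, for $-L\le j\le k\le L$,
$$E_Q(1-|h_j|^2)\le1/L,\qquad E_Q|\xi_{j,k}h_k-h_j|^2=E_Q|h_k|^2-E_Q|h_j|^2\le1/L. \tag{15}$$

Fix $j$ and $k\ge j+m$. Let $f$ and $g$ be bounded functions of finitely many coordinates, measurable with respect to $\mathcal F_j$ and $\mathcal G_k$ respectively. For large $L$,
$$E[g\xi_{k,L}h_L\mid\mathcal F_j]=E[g\xi_{k,L}g_L\mid\mathcal F_j]$$
is constant. Therefore
$$E_Q[f\bar h_j\,g\xi_{k,L}h_L]=E_Q[f\bar h_j]\,E_Q[g\xi_{k,L}h_L].$$
Use (15) to replace $\xi_{k,L}h_L$ by $\bar\xi_{j,k}h_j$ on the left and by $h_k$ on the right. Then replace $|h_j|^2$ by 1. This gives
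$$E[f\bar\xi_{j,k}g]=E_Q[f\bar h_j]\,E_Q[gh_k]+O(L^{-1/2}).$$

The variables $H_k^L=E_Q[h_k\mid\mathcal G_{-L}]$ are defined $P$-almost surely and are bounded by 1. Along a diagonal subsequence they converge weakly in $L^2(P)$, for every $k$, to some $H_k$ with $|H_k|\le1$. By (15), $\|\xi_{j,k}H_k^L-H_j^L\|_{L^2(P)}\le L^{-1/2}$. Hence
$$H_j=\xi_{j,k}H_k\qquad(j\le k). \tag{16}$$
Passing to the limit also gives $E[f\bar\xi_{j,k}g]=E[f\bar H_j]\,E[gH_k]$.

Put $A_j=E[\bar H_j\mid\mathcal F_j]$ and $B_k=E[H_k\mid\mathcal G_k]$. By independence and a monotone class argument,
$$E[\bar\xi_{j,k}\mid\mathcal F_j\vee\mathcal G_k]=A_jB_k\qquad(k\ge j+m). \tag{17}$$

**Step 3: if $A_0B_m=0$ almost surely, then (a) holds.** In this case each $\xi_{j,j+m}$ has conditional mean zero given all coordinates outside $(j,j+m]$.

Choose $\lfloor n/(2m)\rfloor$ such blocks in $[1,n]$, separated by gaps of length $m$. In $\phi_n(t)$, replace their factors $\xi_{j,j+m}(t)$ one at a time by $\xi_{j,j+m}(t)-\xi_{j,j+m}$. The expectation does not change. The blocks are independent, so
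$$|\phi_n(t)|\le\big(E|\xi_{0,m}(t)-\xi_{0,m}|\big)^{\lfloor n/(2m)\rfloor}.$$
This proves (a).

**Step 4: otherwise (b) holds.** By (17) and stationarity, $\|A_j\|_2\|B_k\|_2$ depends only on $k-j$ when $k-j\ge m$. It is positive for $k-j=m$. So $(\|A_j\|_2)$ and $(\|B_k\|_2)$ are positive geometric sequences indexed by $\mathbb Z$. Being bounded, they are constant.

For $j\le k$, the factor $\xi_{j,k}$ is $\mathcal G_j$-measurable. So (16) and martingale convergence give
$$\|B_k\|_2=\|B_j\|_2=\|E[H_k\mid\mathcal G_j]\|_2\longrightarrow\|H_k\|_2\qquad(j\to-\infty).$$
Hence $H_k=B_k$ is $\mathcal G_k$-measurable. The same argument with $A_j$ and $j\to+\infty$ shows that $H_k$ is $\mathcal F_k$-measurable.

By (16), $|H_k|$ does not depend on $k$. It is therefore measurable with respect to both of the independent fields $\mathcal F_0$ and $\mathcal G_m$. So it is a constant, which is positive. Put $u_k=H_k/|H_k|$.

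Likewise $(u_k\circ\theta)\bar u_{k+1}$ does not depend on $k$, and is measurable with respect to both $\mathcal F_{k+1}$ and $\mathcal G_{k+1}$. So it is a constant of modulus one, and $|Eu_{k+1}|=|Eu_k|$. ∎

## 6. Proof of Theorem 3

Constants may now depend on the law of the sequence. We have $\sigma^2=nv+O(1)$. With $x=\sin^2(t/2)$,
$$\log|\widehat G(t)|=-2x\{\sigma^2(1-x)+(2\mu-\sigma^2)x\}. \tag{18}$$

**Necessity.** By (18) and $v<2EX_1$, we have $\widehat G(t)\to0$ for $t\in(0,\pi]$. Thus statement 2 implies statement 1.

Statement 4, together with Chebyshev's inequality for the tails, gives $\|F_nU\|\to0$. Then $z\phi_n(t)\to0$, so statement 4 also implies statement 1. Statement 3 trivially implies statement 2.

**Sufficiency.** Assume statement 1. By Proposition 7, $\phi_n(t)\to0$ for every $t\in(0,\pi]$. Since $|\phi_n(t)|\ge1-\sigma^2t^2/2$, the variance is unbounded, so $v>0$. Now (18) gives $[\widehat G]\le Ce^{-cnt^2}$ on $[-\pi,\pi]$.

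Use blocks with lengths in $[m,2m)$. Let $s\ge2$ satisfy $EX_1^{s+1}<\infty$. Then $\mathcal R_d$ and $\Gamma_d$ are $O(n)$ for $d\le s+1$. We estimate the right side of (12) for $M=F_n-G_s$.

*Near zero.* Lemma 6 with $s=2$ gives $\phi_n=\widehat Ge^\Delta$, with $\langle\Delta\rangle\le Cn|t|^3$, on a fixed neighbourhood of zero. Hence, for a small fixed $t_1>0$ and all $n$,
$$[\phi_n]\le Ce^{-cnt^2}\qquad(|t|\le t_1). \tag{19}$$
The proof of (14) was pointwise in $t$, so (14) holds on this interval. The interval contributes $O(n^{-(s-1)})$ to (12).

On $t_1\le|t|\le\pi$, both $\widehat G_s$ and its derivative are exponentially small. By symmetry and compactness, it remains to treat $\phi_n$ near each $t_0\in[t_1,\pi]$.

*Case (a).* We have $|\phi_n|\le Ce^{-cn}$ near $t_0$, and $|\phi_n''|\le Cn^2$. Taylor's formula with step $e^{-cn/2}$ shows that $\phi_n'$ is exponentially small on a smaller neighbourhood. The contribution to (12) is exponentially small.

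*Case (b).* Here $t_0$ is resonant, and statement 1 forces $Eu_k=0$ for all $k$. Put $Z_k=e^{\mathrm iy(Y_k-EY_k)}-1$ and
$$\psi(y)=e^{-\mathrm i\mu y}\phi_n(t_0+y)=E\Big[u_0\bar u_n\prod_{k=1}^K(1+Z_k)\Big].$$
Expand the product over subsets of $[1,K]$. Group the proper subsets by the lengths $a$ and $b$ of their initial and final runs.

Recall that $u_0$ is $\mathcal F_0$-measurable, $u_n$ is $\mathcal G_n$-measurable, and every block has length at least $m$. The omitted blocks $a+1$ and $K-b$ therefore split each expectation into three factors. The terms with $a=0$ or $b=0$ vanish. Hence
$$\psi=E[u_0Z_1\cdots Z_K\bar u_n]+\sum_{\substack{a,b\ge1\\a+b<K}}E[u_0Z_1\cdots Z_a]\;E\Big[\prod_{k=a+2}^{K-b-1}(1+Z_k)\Big]\;E[Z_{K-b+1}\cdots Z_K\bar u_n].$$

Take $\langle\cdot\rangle$ in the variable $y$. We have $\|Z_k\|_2+\|yZ_k'\|_2\le C|y|$. The even–odd argument of (9) bounds the first term by $(C|y|)^K$, and the two outer factors by $(C|y|)^a$ and $(C|y|)^b$.

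The middle factor is the centred characteristic function of at least $n-2m(a+b+2)$ consecutive summands. By (19), it is bounded by $C^{a+b}e^{-cny^2}$. Summing over $a$ and $b$ gives, for all sufficiently small $|y|$ and large $n$,
$$|\psi(y)|+|y\psi'(y)|\le Cy^2e^{-cny^2}. \tag{20}$$
This neighbourhood contributes $O(n^{-2})$ to (12).

Altogether,
$$\|F_n-G_s\|=O(n^{-(s-1)/2})+O(n^{-1}),$$
and the second term is absent if no $t$ is resonant. This proves all the total variation claims.

The same estimates with $s=2$ give $\int_{-\pi}^\pi|\phi_n-\widehat G|\,dt=O(n^{-1})$. By (18) and Taylor's formula,
$$|\widehat G(t)-e^{\mathrm i\mu t-\sigma^2t^2/2}|\le Cn|t|^3e^{-cnt^2}\qquad(|t|\le\pi).$$
Fourier inversion now gives statement 4 with rate $O(n^{-1/2})$. ∎

**Remark.** Under statement 1 alone, the order $n^{-1}$ cannot be improved by taking more terms. Let $X_k=\zeta_{k-1}+\zeta_k$, where the $\zeta_k$ are independent fair bits. Then
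$$|\phi_n(t)|=\cos^2(t/2)\,|\cos t|^{n-1}.$$
So $\pi$ is resonant, but no $t$ is strongly resonant. Evaluating at $t=\pi-n^{-1/2}$ gives $\|F_n-G_s\|\ge c/n$ for every $s$ and all large $n$.
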